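\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\BL}{\mathbb{L}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FA}{\mathcal{A}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\FM}{\mathcal{M}}
\newcommand{\FO}{\mathcal{O}}
\newcommand{\FP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
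\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\title{Motivic and $p$-adic Volumes by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give short proofs of the four main theorems of Wyss's thesis \emph{Motivic and $p$-adic Localization Phenomena}. These are formulas for the motivic classes of hypertoric varieties, Nakajima quiver varieties and open de Rham spaces, and for the Igusa zeta function of a hypertoric moment map. In each case the moment map equation becomes linear once half of the variables are fixed, and no Fourier transform is needed. The same argument extends the motivic formula for open de Rham spaces to connections that also have simple poles.

\medskip
\textbf{Keywords:} Moment Maps, Grothendieck Ring of Varieties, Open de Rham Spaces, Igusa Zeta Functions, M\"obius Inversion.

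\section*{Introduction}

The moment map of a cotangent bundle is linear on each cotangent space. Crawley-Boevey \cite{CB01} used this to decide which representations of a quiver lift to a given level of the moment map, and with Van den Bergh \cite{CV04} he turned it into a method for counting points. Our purpose is to show that this observation suffices for all four theorems stated in the introduction of \cite{Wy17}, which are proved there by motivic and $p$-adic Fourier analysis.

Section \ref{gen} collects the standard facts we rely on. The remaining three sections are independent of each other, and none uses a result of \cite{Wy17}. We now state the theorems and compare our proofs with the earlier ones. As usual $\BL$ is the class of the affine line, and $\mathscr M$ is the Grothendieck ring of varieties with $\BL$ and all $\BL^r-1$, $r\ge1$, inverted.

\subsubsection*{Hypertoric and Quiver Varieties}

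Let $\FA$ be an essential central arrangement of $n$ hyperplanes of rank $m$, with integral normal vectors. Write $L(\FA)$ for its lattice of flats, $\infty$ for the largest flat and $\nu$ for the M\"obius function.

\begin{thm}\label{t1}
If $\FA$ is unimodular and the character $\theta$ is generic, the hypertoric variety $\FM_\theta(\FA)$ has the class
\[ [\FM_\theta(\FA)]=\frac{\BL^{n-m}}{(\BL-1)^m}\sum_{J\in L(\FA)}\nu(J,\infty)\,\BL^{|J|}\in\mathscr M. \]
\end{thm}

The corresponding point counts are in \cite{Hau06,PW07}. The proof in \cite{Wy17} moves to a generic level of the moment map by means of the Bia{\l}ynicki-Birula decomposition, and then applies Fourier inversion in a Grothendieck ring with exponentials. We stay at level zero and remove the stability condition by exchanging coordinates, one pair at a time.

Next let $\Gamma=(I,E,s,t)$ be a quiver and $\FP$ the set of partitions. Let $m_k(\lambda)$ be the number of parts of $\lambda$ equal to $k$, and $\langle\lambda,\lambda'\rangle=\sum_{a,b}\min(a,b)m_a(\lambda)m_b(\lambda')$. For $\bv,\bw\in\BN^I$ put
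\begin{align*}
d_{\bv,\bw}&=\bv\cdot\bv-\sum_{e\in E}v_{s(e)}v_{t(e)}-\bv\cdot\bw,\\
R(\bw)&=\sum_{\bl\in\FP^I}\frac{\prod_{e\in E}\BL^{\langle\lambda_{s(e)},\lambda_{t(e)}\rangle}\prod_{i\in I}\BL^{\langle1^{w_i},\lambda_i\rangle}}{\prod_{i\in I}\BL^{\langle\lambda_i,\lambda_i\rangle}\prod_k\prod_{j=1}^{m_k(\lambda_i)}(1-\BL^{-j})}\,T^{|\bl|}.
\end{align*}
The sign of $d_{\bv,\bw}$ is that of \cite[Section 2.3.1]{Wy17}, so it is minus half the dimension of the quiver variety.

\begin{thm}\label{t2}
The Nakajima quiver varieties $\FM(\bv,\bw)$ satisfy
\[ \sum_{\bv\in\BN^I}[\FM(\bv,\bw)]\,\BL^{d_{\bv,\bw}}T^\bv=\frac{R(\bw)}{R(\mathbf 0)}\in\mathscr M[[T_i:i\in I]]. \]
\end{thm}

Over finite fields this is due to Hausel \cite{Hau06,Hau10}, with a second proof by Mozgovoy \cite{Mo06}. The motivic version first appeared in \cite{Wy16}. Here the ideas we use are known, and our contribution is their reduction to two computations with block matrices. The first is the factorization of a framed series into a stable and an unframed part, as in \cite{ER09,BBS}. The second is Hausel's splitting of an endomorphism into nilpotent and invertible parts. The closest earlier argument is that of \cite{Mo19}, which computes classes of quiver varieties by wall-crossing in a motivic Hall algebra. We need neither Hall algebras nor the homological algebra of preprojective algebras.

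\subsubsection*{Open de Rham Spaces}

Let $\FM_n(\mathbf C)$ be the moduli space of connections on the trivial rank $n$ bundle on $\mathbb P^1$ with $d$ poles of orders $k_1,\dots,k_d$ and formal types $\mathbf C$. Put $\bk=\sum k_i$. For $\lambda$ in the set $\FP_n$ of partitions of $n$, let $l(\lambda)$ be the number of parts, $N(\lambda)=\sum\lambda_j^2$ and $\Stab(\lambda)=\prod\GL_{\lambda_j}$.

\begin{thm}\label{t3}
If $\mathbf C$ is generic and all $k_i\ge2$, then $[\FM_n(\mathbf C)]\in\mathscr M$ equals
\[ \frac{\BL^{\frac{\bk}{2}(n^2-2n)+n(d-n)+1}}{(\BL-1)^{nd-1}}\sum_{\lambda\in\FP_n}\frac{(-1)^{l(\lambda)-1}(l(\lambda)-1)!\,(n!)^d}{\prod_j(\lambda_j!)^d\prod_{r\ge1}m_r(\lambda)!}\,\BL^{\frac{N(\lambda)}{2}(\bk-2d)}[\Stab(\lambda)]^{d-1}. \]
\end{thm}

In every term the exponents of $\BL$ add up to an integer. The proofs in \cite{Wy17,HWW} rest on a long computation of the Fourier transform of a coadjoint orbit. We use instead a form of the triangular decomposition of Hiroe and Yamakawa \cite{HY14}, in which the residue condition is affine linear. The sum over $\lambda$ is then a M\"obius inversion over set partitions. Corollary \ref{simple} shows that one pole of order at least $2$ is enough, a case which \cite{Wy17,HWW} treat only by counting points.

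\subsubsection*{Hypertoric Zeta Functions}

Let $F$ be a non-archimedean local field with ring of integers $\FO$ and residue field $\mathbb F_q$. Let $a_1,\dots,a_n\in\BZ^m$ be the normal vectors of $\FA$, which need not be unimodular now. For $\operatorname{Re}s>0$ put
\[ \mu(x,y)=\sum_i x_iy_ia_i,\qquad \FI_\mu(s)=\int_{\FO^n\times\FO^n}\|\mu(x,y)\|^s\,dx\,dy, \]
with the maximum norm and the Haar measure of total mass one. For flats $I\subseteq J$ let $\chi_{I,J}$ be the characteristic polynomial of the interval between them, that is, of the arrangement $\FA_J^I$. Put $\delta_I=n-|I|+\rk I$.

\begin{thm}\label{t4}
Suppose the residue characteristic divides no non-zero determinant of $m$ of the $a_i$. Then
\[ \FI_\mu(s)=\frac{q^m-1}{q^m-q^{-s}}+\frac{1-q^s}{1-q^{-(s+m)}}\sum_{\substack{\infty=I_0\supsetneq\dots\supsetneq I_r\\ r\ge1}}q^{\rk I_r-m}\prod_{i=1}^r\frac{\chi_{I_i,I_{i-1}}(q)}{q^{s+\delta_{I_i}}-1}. \]
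\end{thm}

The hypothesis follows from the standing assumption of \cite[Section 4.4]{Wy17}. The proof given there takes a Fourier transform, stratifies the dual space by valuations and solves a recursion. Counting zeros of a bilinear map through sizes of kernels is the viewpoint of \cite{Ro18}, and of \cite{Ve23} for quivers. Schmutz \cite{Sc26} derives a more general flag formula for such counts from a theorem of Maglione and Voll \cite{MV24}. Our proof needs only the greedy choice of a basis and one identity for $\chi_{I,J}$.

\section{Generalities}\label{gen}

\subsection{Classes of quotients and of linear systems}

Varieties are defined over an algebraically closed field $\BK$ of characteristic zero, which is $\BC$ in Section \ref{odr}. Constructible sets have classes in $\mathscr M$, and a bijective morphism preserves classes, since it is an isomorphism piece by piece. We use two further standard facts.

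\begin{itemize}
\item[(a)] Let $H$ be the unit group of a finite dimensional algebra $A$ whose semisimple quotient is a product of matrix algebras of sizes $m_j$. Then $H$ is an extension of $\prod\GL_{m_j}$ by a unipotent group, and
\begin{equation}\label{units} [H]=\BL^{\dim A}\prod_j\prod_{r=1}^{m_j}(1-\BL^{-r}) \end{equation}
is invertible in $\mathscr M$. Every principal $H$-bundle $X\to Y$ is Zariski locally trivial \cite{Se58}, so $[X]=[H][Y]$.
\item[(b)] If a reductive group acts on an affine variety with trivial stabilizers, the quotient map is a principal bundle \cite{Lu73}. The same holds for a semistable locus, by passing to invariant affine charts.
\end{itemize}

\begin{lemma}\label{slice}
Let a linear algebraic group $G$ act on $Y$, and let $H\subset G$ be a closed subgroup as in (a). Let $Y_0\subset Y$ be an $H$-stable subvariety with $gY_0\cap Y_0=\emptyset$ for $g\notin H$. Then $[GY_0][H]=[G][Y_0]$.
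\end{lemma}
\begin{proof}
Cut $G/H$ into locally closed pieces $S_j$ over which $G\to G/H$ has sections. These give bijective morphisms $\bigsqcup S_j\times H\to G$ and $\bigsqcup S_j\times Y_0\to GY_0$.
\end{proof}

\begin{lemma}\label{lin}
Let $f_b:U\to W$ be affine linear maps between vector spaces, depending algebraically on a point $b$ of a variety $B$. Let $K_b\subset W^*$ be the annihilator of the image of the linear part of $f_b$.
\begin{itemize}
\item[(i)] The set $f_b^{-1}(0)$ is non-empty if and only if $K_b$ annihilates $f_b(0)$. Its dimension is then $\dim U-\dim W+\dim K_b$.
\item[(ii)] If all $f_b^{-1}(0)$ are non-empty of dimension $r$, then $[\{(b,u):f_b(u)=0\}]=\BL^r[B]$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is linear algebra. For (ii), stratify $B$ by the first non-vanishing minor of the largest possible size. Cramer's rule trivializes the family over each stratum.
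\end{proof}

\subsection{Flats}

Let $a_1,\dots,a_n\in\BZ^m$ be non-zero vectors spanning $\BQ^m$. The rank of $S\subset\{1,\dots,n\}$ is the dimension of the span of the $a_i$, $i\in S$. The flat generated by $S$ consists of all $i$ with $a_i$ in this span. For flats $I\subseteq J$ we have by definition
\[ \chi_{I,J}(q)=\sum_{I\subseteq H\subseteq J}\nu(I,H)\,q^{\rk J-\rk H}. \]
The sum of $\nu(I,H)$ over $S\subseteq I\subseteq H$ is $1$ if $H=S$ and $0$ otherwise. Hence for flats $S\subseteq J$
\begin{equation}\label{mob} q^{-\rk S}=\sum_{S\subseteq I\subseteq J}q^{-\rk J}\chi_{I,J}(q). \end{equation}

\section{Hypertoric and Quiver Varieties}

\subsection{Hypertoric varieties}

The torus $T=\mathbb G_m^m$ acts on $(v,w)\in\BK^n\times\BK^n$ with weight $a_i$ on $v_i$ and $-a_i$ on $w_i$. The moment map is $\mu(v,w)=\sum v_iw_ia_i$, and $\FM_\theta(\FA)=\mu^{-1}(0)\git_\theta T$ for $\theta\in\BZ^m$. \emph{Unimodular} means that any $m$ independent $a_i$ form a basis of $\BZ^m$. \emph{Generic} means that $\theta$ lies in the span of no flat other than $\infty$.

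Given $(v,w)$, let $Q_i\subset\BR a_i$ be the cone generated by $a_i$ if $v_i\ne0$, together with $-a_i$ if $w_i\ne0$. Let $Q_i'$ be $\BR a_i$ if $v_i\ne0$, and $0$ otherwise. For $0\le j\le n$ put
\[ X_j=\{(v,w)\in\mu^{-1}(0):\theta\in Q'_1+\dots+Q'_j+Q_{j+1}+\dots+Q_n\}. \]
Semi-invariant functions are spanned by monomials, so $X_0$ is the semistable locus.

\begin{lemma}\label{swap}
We have $[X_{j-1}]=[X_j]$ for $1\le j\le n$.
\end{lemma}
\begin{proof}
The set
\[ D=\Big\{c\in\BR:\theta-ca_j\in\sum_{i<j}Q'_i+\sum_{i>j}Q_i\Big\} \]
is an interval and does not depend on $(v_j,w_j)$. The cones $Q_j$ and $Q'_j$ differ in only two cases.

If $v_j=0\ne w_j$, the point lies in $X_{j-1}$ when $D$ meets $(-\infty,0]$, and in $X_j$ when $0\in D$. If $v_j\ne0=w_j$, it lies in $X_{j-1}$ when $D$ meets $[0,\infty)$, and in $X_j$ when $D\ne\emptyset$. Since $D$ is an interval, we obtain
\begin{align*}
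X_{j-1}\setminus X_j&=\{\mu=0,\ v_j=0\ne w_j,\ \emptyset\ne D\subset(-\infty,0)\},\\
X_j\setminus X_{j-1}&=\{\mu=0,\ v_j\ne0=w_j,\ \emptyset\ne D\subset(-\infty,0)\}.
\end{align*}
Exchanging $v_j$ and $w_j$ preserves $\mu$ and identifies these two sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
At a point of $X_0$ the $a_i$ with $(v_i,w_i)\ne0$ span $\BQ^m$ by genericity, so they contain a basis of $\BZ^m$. Thus $T$ acts freely on $X_0$, and
\[ (\BL-1)^m[\FM_\theta(\FA)]=[X_0]=[X_n]. \]
Let $B$ be the set of $v\in\BK^n$ whose support generates the flat $\infty$. By genericity $X_n=\{\mu=0,\ v\in B\}$. For $v\in B$ the linear map $w\mapsto\mu(v,w)$ is onto, so $[X_n]=\BL^{n-m}[B]$. The $v$ supported in a flat $J$ form an affine space of dimension $|J|$, and M\"obius inversion gives $[B]=\sum_J\nu(J,\infty)\BL^{|J|}$.
\end{proof}

\subsection{Nakajima quiver varieties}

Fix $I$-graded vector spaces $V,W$ of dimensions $\bv,\bw$. Let $G_\bv=\prod\GL(V_i)$, with Lie algebra $\g_\bv$. Let $\BV$ be the space of tuples $(x,\alpha)$ of maps $x_e:V_{s(e)}\to V_{t(e)}$ and $\alpha_i:W_i\to V_i$, so that $d_{\bv,\bw}=\dim\g_\bv-\dim\BV$. Its dual consists of tuples $(y,\beta)$ of maps in the opposite directions. The moment map has components
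\[ \mu_i=\sum_{t(e)=i}x_ey_e-\sum_{s(e)=i}y_ex_e+\alpha_i\beta_i . \]
Put $Y_{\bv,\bw}=\mu^{-1}(0)$. Let $Y^s_{\bv,\bw}$ be the open subset where the image of $\alpha$ generates $V$ under $x$ and $y$.

The variety $\FM(\bv,\bw)$ is the GIT quotient of $Y_{\bv,\bw}$ for the character $\prod\det^{-1}$. For one of the characters $\prod\det^{\pm1}$ the semistable locus is $Y^s_{\bv,\bw}$ \cite{Ki94,Na98}. Transposing all matrices shows that the two quotients are isomorphic. If $g$ fixes a point of $Y^s_{\bv,\bw}$, then $\ker(g-1)$ contains the image of $\alpha$ and is stable under $x,y$, so $g=1$. Hence $[\FM(\bv,\bw)]=[Y^s_{\bv,\bw}]/[G_\bv]$.

Write $\Phi(\bw)$ for the left side of Theorem \ref{t2}, and put
\[ \Psi(\bw)=\sum_\bv\BL^{d_{\bv,\bw}}\frac{[Y_{\bv,\bw}]}{[G_\bv]}\,T^\bv . \]

\begin{prop}\label{fac1}
We have $\Psi(\bw)=\Phi(\bw)\Psi(\mathbf 0)$.
\end{prop}
\begin{proof}
For each decomposition $\bv=\bv'+\bv''$ fix a splitting $V=V'\oplus V''$ with these dimensions. Let $Y_0\subset Y_{\bv,\bw}$ be the locus where the image of $\alpha$ generates $V'$. The sets $G_\bv Y_0$ partition $Y_{\bv,\bw}$. A point of $Y_0$ has the block form
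\[ x=\begin{pmatrix}x'&\xi\\0&x''\end{pmatrix},\quad y=\begin{pmatrix}y'&\eta\\0&y''\end{pmatrix},\quad \alpha=\begin{pmatrix}\alpha'\\0\end{pmatrix},\quad \beta=\begin{pmatrix}\beta'&\gamma\end{pmatrix}. \]
The conditions on it are $(x',y',\alpha',\beta')\in Y^s_{\bv',\bw}$ and $(x'',y'')\in Y_{\bv'',\mathbf 0}$, together with the equations
\[ \sum_{t(e)=i}(x'_e\eta_e+\xi_ey''_e)-\sum_{s(e)=i}(y'_e\xi_e+\eta_ex''_e)+\alpha'_i\gamma_i=0\quad\text{in }\Hom(V''_i,V'_i), \]
which are linear in $(\xi,\eta,\gamma)$.

A graded map $f:V'\to V''$ annihilates all values of the left side under the trace pairing if and only if $fx'=x''f$, $fy'=y''f$ and $f\alpha'=0$. Then $\ker f$ contains the image of $\alpha'$ and is stable under $x',y'$, so $f=0$. The solutions therefore form a space of dimension
\[ \sum_e\big(v'_{s(e)}v''_{t(e)}+v''_{s(e)}v'_{t(e)}\big)+\bv''\cdot\bw-\bv'\cdot\bv''=\bv'\cdot\bv''+d_{\bv',\bw}+d_{\bv'',\mathbf 0}-d_{\bv,\bw}. \]
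The stabilizer of $V'$ in $G_\bv$ has the class $\BL^{\bv'\cdot\bv''}[G_{\bv'}][G_{\bv''}]$. Lemmas \ref{slice} and \ref{lin} now give
\[ \BL^{d_{\bv,\bw}}\frac{[G_\bv Y_0]}{[G_\bv]}=\BL^{d_{\bv',\bw}}\frac{[Y^s_{\bv',\bw}]}{[G_{\bv'}]}\cdot\BL^{d_{\bv'',\mathbf 0}}\frac{[Y_{\bv'',\mathbf 0}]}{[G_{\bv''}]}, \]
and we sum over $\bv'$ and $\bv''$.
\end{proof}

\begin{prop}\label{fac2}
We have $\Psi(\bw)=R(\bw)\,\Theta$ for a series $\Theta$ independent of $\bw$.
\end{prop}
\begin{proof}
Let $A_{\bv,\bw}\subset\g_\bv\times\BV$ consist of the $(X,x,\alpha)$ with $X_{t(e)}x_e=x_eX_{s(e)}$ and $X_i\alpha_i=0$ for all $e,i$. For fixed $(x,\alpha)$, the linear map $\g_\bv\to\BV$ defining these equations is the transpose of $(y,\beta)\mapsto\mu$. So the dimensions of the two kernels differ by $d_{\bv,\bw}$. Stratifying $\BV$ by the common rank, we get $[A_{\bv,\bw}]=\BL^{d_{\bv,\bw}}[Y_{\bv,\bw}]$.

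For each $\bl\in\FP^I$ with $|\bl|\le\bv$, fix a splitting $V=V'\oplus V''$ with $\dim V'=|\bl|$, and a graded nilpotent map $N$ on $V'$ of Jordan type $\bl$. Let $A_0\subset A_{\bv,\bw}$ be the locus where $X=N\oplus X''$ with $X''$ invertible. The sets $G_\bv A_0$ partition $A_{\bv,\bw}$. Lemma \ref{slice} applies to $A_0$ with $H=Z(N)\times G_{\bv''}$, where $Z(N)$ is the centralizer of $N$.

There is no non-zero intertwiner between a nilpotent and an invertible map. Hence on $A_0$ the map $x$ is block diagonal, and $\alpha$ takes values in $\ker N$. The intertwiners between nilpotent Jordan blocks of sizes $a$ and $b$ form a space of dimension $\min(a,b)$. Therefore
\[ [A_0]=\prod_e\BL^{\langle\lambda_{s(e)},\lambda_{t(e)}\rangle}\prod_i\BL^{\langle1^{w_i},\lambda_i\rangle}\cdot[A^\times_{\bv''}], \]
where $A^\times_{\bv''}\subset A_{\bv'',\mathbf 0}$ is the locus with invertible $X$.

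Likewise $Z(N)$ is the unit group of an algebra of dimension $\sum_i\langle\lambda_i,\lambda_i\rangle$, whose semisimple quotient has matrix factors of sizes $m_k(\lambda_i)$. By \eqref{units}, $[Z(N)]$ is the denominator of the $\bl$-term of $R(\bw)$. Summing $[G_\bv A_0]/[G_\bv]=[A_0]/[H]$ proves the claim with $\Theta=\sum_\bv[A^\times_\bv]T^\bv/[G_\bv]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The series $\Theta$ and $R(\mathbf 0)$ have constant term $1$, so $\Phi(\bw)=\Psi(\bw)/\Psi(\mathbf 0)=R(\bw)/R(\mathbf 0)$.
\end{proof}

\section{Open de Rham Spaces}\label{odr}

\subsection{Coordinates on a coadjoint orbit}

Let $G=\GL_n(\BC)$ and let $T$ be its diagonal torus. Decompose the Lie algebra as $\g=\fn_-\oplus\ft\oplus\fn_+$ into strictly lower triangular, diagonal and strictly upper triangular matrices. The group $\GL_n(\BC[z]/z^k)$ acts by conjugation on polar parts $Y_kz^{-k}+\dots+Y_1z^{-1}$, where non-negative powers of $z$ are discarded. A \emph{formal type} of order $k$ is a polar part $C$ with diagonal coefficients such that $C_k$ has distinct eigenvalues. Write $\FO_C$ for its orbit.

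For formal types $\mathbf C=(C^1,\dots,C^d)$, the open de Rham space is the affine quotient
\[ \FM_n(\mathbf C)=\Big\{(Y^i)\in\prod_i\FO_{C^i}:\sum_i\res Y^i=0\Big\}\git G . \]
This is Boalch's description \cite[Proposition 2.1]{Bo01}, and it is the variety whose class is computed in \cite{Wy17}. The tuple $\mathbf C$ is \emph{generic} if $\sum_i\tr C^i_1=0$, while $\sum_i\tr(P_iC^i_1)\ne0$ for all diagonal projectors $P_1,\dots,P_d$ of a common rank strictly between $0$ and $n$.

Let $\FO'_C\subset\FO_C$ be the locus where the leading coefficient equals $C_k$. For $k\ge2$ put
\begin{align*}
U_k&=\{1+u_1z+\dots+u_{k-2}z^{k-2}:u_j\in\fn_-\},\\
E_k&=\{\eta_{k-1}z^{1-k}+\dots+\eta_1z^{-1}:\eta_1\in\fn_-\oplus\fn_+,\ \eta_j\in\fn_+\text{ for }j\ge2\}.
\end{align*}
Note that $\dim E_k=k\binom n2$. The next lemma is a variant of the triangular decomposition of \cite[Section 3.2]{HY14}.

\begin{lemma}\label{tri}
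The map $(u,\eta)\mapsto u(C+\eta)u^{-1}$ is a bijection $U_k\times E_k\to\FO'_C$.
\end{lemma}
\begin{proof}
The centralizer of $C_k$ is $T$, which fixes $C$. So $\FO'_C$ consists of the $hCh^{-1}$ with $h\equiv1\bmod z$. By Gaussian elimination these $h$ are the products $u(1+wz^{k-1})h_+$ with $u\in U_k$, $w\in\fn_-$ and $h_+\equiv1$ upper triangular. For such a product
\[ hCh^{-1}=u\big(h_+Ch_+^{-1}+[w,C_k]z^{-1}\big)u^{-1}. \]
Here $[w,C_k]$ runs through $\fn_-$. Also $h_+Ch_+^{-1}-C$ runs through all $\fn_+$-valued polar parts of order less than $k$. Indeed, the diagonal entries of $z^kC$ differ by units, so back substitution diagonalizes any triangular matrix with this diagonal. Thus the image of our map is $\FO'_C$.

For $1\le j\le k-2$, the coefficient of $z^{j-k}$ in $u(C+\eta)u^{-1}$ is $[u_j,C_k]+\eta_{k-j}$ plus an expression in the $u_i,\eta_{k-i}$ with $i<j$. The first summand lies in $\fn_-$ and the second in $\fn_+$. So $u$ is determined step by step, and then so is $\eta$.
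\end{proof}

\subsection{The residue equation}

Assume that $\mathbf C$ is generic and all $k_i\ge2$. Let $B$ be the variety of tuples $b=(g_i,u_i)_{i=1}^d$ with $g_i\in G$, $u_i\in U_{k_i}$ and $g_1=1$. Each $b$ defines an affine linear map
\[ f_b:\bigoplus_iE_{k_i}\to\g,\qquad f_b(\eta)=\sum_i\res\big(g_iu_i(C^i+\eta^i)u_i^{-1}g_i^{-1}\big). \]
Identify $\g^*$ with $\g$ by the trace, and let $K_b\subset\g$ be as in Lemma \ref{lin}.

\begin{lemma}\label{ann}
A matrix $X$ lies in $K_b$ if and only if every $X_i=g_i^{-1}Xg_i$ is diagonal and commutes with $u_i$. In that case $\tr(Xf_b(0))=\sum_i\tr(X_iC^i_1)$.
\end{lemma}
\begin{proof}
We have $\tr(Xf_b(\eta))=\sum_i\res\tr\big(u_i^{-1}X_iu_i\,(C^i+\eta^i)\big)$. This is independent of $\eta^i_1$ exactly when $X_i$ is diagonal. Then $u_i^{-1}X_iu_i-X_i$ has coefficients in $\fn_-$, which is dual to $\fn_+$. So independence of the remaining $\eta^i_j$ means that this difference vanishes modulo $z^{k_i-1}$. As $u_i$ has degree at most $k_i-2$, this says that $X_i$ commutes with $u_i$. The formula for the trace follows.
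\end{proof}

Since $g_1=1$, we see that $K_b$ is a unital subalgebra of $\ft$. Such a subalgebra is the algebra $\ft_\sigma$ of diagonal matrices that are constant on the blocks of a set partition $\sigma$ of $\{1,\dots,n\}$. Let $B^\circ\subset B$ be the locus where $K_b$ consists of the scalars.

\begin{prop}\label{red}
With $r=\bk\binom n2-n^2+1$ we have $[\FM_n(\mathbf C)]=\BL^r[B^\circ]/(\BL-1)^{nd-1}$.
\end{prop}
\begin{proof}
If $b\notin B^\circ$, then $K_b$ contains a projector $X\ne0,1$, and the $X_i$ are diagonal projectors of the same rank. By genericity and Lemmas \ref{ann} and \ref{lin}, the equation $f_b=0$ has no solution. If $b\in B^\circ$, its solutions form an affine space of dimension $r$. So $Z=\{(b,\eta):f_b(\eta)=0\}$ has the class $\BL^r[B^\circ]$.

The leading coefficient maps $\FO_C$ equivariantly onto $G/T$ with fibre $\FO'_C$. Hence $\FO_C=G\times^T\FO'_C$. Applying this at the first pole gives $\FM_n(\mathbf C)=S\git T$, where
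\[ S=\Big\{(Y^i)\in\FO'_{C^1}\times\prod_{i\ge2}\FO_{C^i}:\sum_i\res Y^i=0\Big\}. \]
Applying it at the other poles and using Lemma \ref{tri}, we find that $Z$ maps bijectively onto a principal $T^{d-1}$-bundle over $S$. Thus $[Z]=(\BL-1)^{n(d-1)}[S]$.

Finally suppose that $t\in T$ fixes the image in $S$ of $(b,\eta)\in Z$. Then $g_i^{-1}tg_i$ fixes $u_i(C^i+\eta^i)u_i^{-1}$. It commutes with the leading coefficient, so it is diagonal. It therefore normalizes $U_{k_i}$ and $E_{k_i}$, and commutes with $u_i$ by the injectivity in Lemma \ref{tri}. So $t\in K_b$ is a scalar. Hence $T/\BC^\times$ acts freely on $S$, and $[S]=(\BL-1)^{n-1}[\FM_n(\mathbf C)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\sigma$ be a set partition with block sizes $\lambda$, and put $B_\sigma=\{b:\ft_\sigma\subset K_b\}$. We compute its class by Lemma \ref{ann}.

For $i\ge2$, the element $g_i$ must conjugate the projectors onto the blocks of $\sigma$ to diagonal projectors. There are $n!/\prod\lambda_j!$ possible outcomes, and each is realized by one coset of $\Stab(\lambda)$. Once the $g_i$ are chosen, each $u_i$ must be block diagonal for the resulting blocks. This leaves $(k_i-2)\sum_j\binom{\lambda_j}2$ free coordinates. Therefore
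\[ [B_\sigma]=\Big(\frac{n!}{\prod_j\lambda_j!}[\Stab(\lambda)]\Big)^{d-1}\BL^{(\bk-2d)(N(\lambda)-n)/2}. \]
In the lattice of set partitions, the M\"obius function from a partition with $l$ blocks to the one-block partition is $(-1)^{l-1}(l-1)!$ \cite[Section 3.10]{St12}. So
\[ [B^\circ]=\sum_\sigma(-1)^{l(\lambda)-1}(l(\lambda)-1)!\,[B_\sigma]. \]
Exactly $n!/\big(\prod_j\lambda_j!\prod_am_a(\lambda)!\big)$ set partitions have block sizes $\lambda$. The theorem now follows from Proposition \ref{red}, because
\[ r-\tfrac n2(\bk-2d)=\tfrac{\bk}2(n^2-2n)+n(d-n)+1.\qedhere \]
\end{proof}

\subsection{Remarks on simple poles}

\begin{cor}\label{simple}
The formula of Theorem \ref{t3} holds in $\mathscr M$ for generic $\mathbf C$ as soon as one $k_i$ is at least $2$.
\end{cor}
\begin{proof}
Say $k_1\ge2$. Put $U_1=\{1\}$ and $E_1=\fn_+z^{-1}$, so that still $\dim E_k=k\binom n2$. Let $P\subset G$ be the group of upper triangular matrices. At a simple pole $C+E_1$ is the $P$-orbit of $C$, so $G\times(C+E_1)\to\FO_C$ is a principal $P$-bundle.

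In Lemma \ref{ann} the condition at such a pole becomes that $X_i$ is upper triangular, and the trace formula is unchanged. Again $K_b$ is a unital subalgebra of $\ft$. The diagonal part of a triangular projector is a projector of the same rank, so genericity applies as before. A matrix commuting with $C+\eta$ is a polynomial in $z(C+\eta)$, hence triangular, so the freeness argument also applies. Proposition \ref{red} thus holds with one factor $[T]$ of the denominator replaced by $[P]$ for each simple pole.

In $B_\sigma$ the condition on $g_i$ at a simple pole is that the flag $g_iP$ is stable under $\ft_\sigma$. Such a flag is a shuffle of complete flags in the blocks. The pole therefore contributes to the $\sigma$-term the factor
\[ \frac{n!}{\prod_j\lambda_j!}\cdot\frac{[\Stab(\lambda)]}{(\BL-1)^n}\,\BL^{-(N(\lambda)-n)/2}. \]
This is the factor contributed by a pole $i\ge2$ of order $k_i\ge2$, evaluated at $k_i=1$.
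\end{proof}

\section{Hypertoric Zeta Functions}

Let $\pi$ be a uniformizer of $\FO$. For $\alpha\ge0$ let $p_\alpha$ be the measure of the set $\{\mu\equiv0\bmod\pi^\alpha\}$. Since $p_0=1$,
\begin{equation}\label{poin} \FI_\mu(s)=\sum_{\alpha\ge0}(p_\alpha-p_{\alpha+1})q^{-\alpha s}=q^s+(1-q^s)\sum_{\alpha\ge0}p_\alpha q^{-\alpha s}. \end{equation}
For $x\in\FO^n$ let $S_j(x)$ be the flat generated by $\{i:\val x_i<j\}$. These flats increase with $j$.

\begin{lemma}\label{greedy}
We have $p_\alpha=\int_{\FO^n}q^{-\rk S_1(x)-\dots-\rk S_\alpha(x)}\,dx$.
\end{lemma}
\begin{proof}
Fix $x$. The homomorphism $y\mapsto\mu(x,y)\bmod\pi^\alpha$ has as image the submodule $M\subset(\FO/\pi^\alpha)^m$ generated by the $x_ia_i$. Its kernel has measure $1/|M|$.

Go through the indices in order of increasing $\val x_i$, and keep $i$ if $a_i$ is independent over $\BQ$ of the vectors kept so far. By hypothesis the determinant of the kept vectors is a unit, so they form a basis of $\FO^m$. By Cramer's rule each discarded $a_i$ is an $\FO$-combination of vectors kept before it. Hence its generator $x_ia_i$ is redundant, and
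\[ \log_q|M|=\sum_{i\text{ kept}}\max(\alpha-\val x_i,0)=\sum_{j=1}^\alpha\#\{i\text{ kept}:\val x_i<j\}=\sum_{j=1}^\alpha\rk S_j(x).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Expand $q^{-\rk S_\alpha}$ by \eqref{mob} with $J=J_0=\infty$, and call the summation index $J_1$. Since $S_{\alpha-1}\subseteq S_\alpha\subseteq J_1$, we may next expand $q^{-\rk S_{\alpha-1}}$ with $J=J_1$, and so on. The integrand of Lemma \ref{greedy} becomes
\[ \sum_{\substack{\infty=J_0\supseteq\dots\supseteq J_\alpha\\ S_{\alpha+1-j}(x)\subseteq J_j\text{ for }1\le j\le\alpha}}\ \prod_{j=1}^\alpha q^{-\rk J_{j-1}}\chi_{J_j,J_{j-1}}(q). \]
For a given chain, the condition on $x$ says that $\val x_i\ge\#\{j:i\notin J_j\}$ for every $i$. It defines a set of measure $\prod_{j=1}^\alpha q^{|J_j|-n}$. Integrating, we get
\[ p_\alpha=\sum_{\infty=J_0\supseteq\dots\supseteq J_\alpha}q^{\rk J_\alpha-m}\prod_{j=1}^\alpha q^{-\delta_{J_j}}\chi_{J_j,J_{j-1}}(q). \]

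A sequence $J_1\supseteq\dots\supseteq J_\alpha$ arises from a unique strict chain $\infty=I_0\supsetneq\dots\supsetneq I_r$ by listing $I_0$ any number of times and every other $I_i$ at least once. As $\chi_{I,I}=1$ and $\delta_\infty=m$, summing the geometric series gives
\[ \sum_{\alpha\ge0}p_\alpha q^{-\alpha s}=\frac1{1-q^{-(s+m)}}\sum_{\substack{\infty=I_0\supsetneq\dots\supsetneq I_r\\ r\ge0}}q^{\rk I_r-m}\prod_{i=1}^r\frac{\chi_{I_i,I_{i-1}}(q)}{q^{s+\delta_{I_i}}-1}. \]
Insert this into \eqref{poin}. The chains with $r\ge1$ give the sum in the theorem. The chain with $r=0$ combines with the term $q^s$ to
\[ q^s+\frac{1-q^s}{1-q^{-(s+m)}}=\frac{q^m-1}{q^m-q^{-s}}.\qedhere \]
\end{proof}

\end{document}
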